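\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newenvironment{subproof}{\begin{proof}[Subproof:]}{\end{proof}}

\title{Large independent flats in algebraic matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that every simple algebraic matroid of sufficiently large rank has a representable flat of rank $k$, and that it has a $k$-element independent flat if its girth is at least five. The required rank depends only on $k$. This proves the girth-five case of Geelen's Ramsey conjecture for algebraic matroids over all fields.
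\end{abstract}
\maketitle

\section{Introduction}

A \emph{$t$-claw} of a matroid is an independent flat with $t$ elements. Nelson and Norin [\ref{nn}] found the smallest simple matroids of given rank with no $t$-claw, which are direct sums of binary projective geometries. They conjectured that binary affine geometries take over this role when triangles are forbidden.

If four-element circuits are forbidden too, then no examples of large rank should remain, however many elements they have. Indeed, Geelen [\ref{geelen}] (see [\ref{gemin}, Conjecture 1.4]) has conjectured that every simple matroid with bounded line length and large rank has a large flat that is a claw, a projective geometry or an affine geometry. All such geometries of rank at least three have girth at most four, so the following is a special case.

\begin{conjecture}[Geelen]\label{conj}
For each $t \ge 1$, every matroid of girth at least five and sufficiently large rank has a $t$-claw.
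\end{conjecture}

Geelen's general conjecture was proved for matroids representable over a fixed prime field by Geelen and Kroeker [\ref{gk}], over a fixed finite field by Geelen, Kroeker and Nelson [\ref{gkn}], and for matroids without a fixed uniform minor by Ge [\ref{geuni}]. The required rank in these theorems depends on the field or on the minor. In characteristic zero, Sylvester--Gallai theorems give large claws in every simple representable matroid of large rank [\ref{bdwy},\ref{gksg}]. These results do not cover matroids represented over an infinite field of positive characteristic. We prove Conjecture~\ref{conj} for all algebraic matroids, a class that contains the representable matroids over every field.

\begin{theorem}\label{main}
For each $t \ge 1$ there is an integer $r_0$ such that every algebraic matroid of girth at least five and rank at least $r_0$ has a $t$-claw.
\end{theorem}

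Binary affine geometries show that `five' cannot be replaced by `four'. The proof has two halves. One treats representable matroids by the polynomial method. The other is the following Ramsey theorem, which needs no assumption on girth or line length.

\begin{theorem}\label{linearflat}
For each $k \ge 1$ there is an integer $r_0$ with the following property. If $M$ is a simple matroid of rank at least $r_0$ that is algebraic over a field $\bF$, then $M$ has a rank-$k$ flat $F$ for which $M|F$ is representable over the algebraic closure of $\bF$.
\end{theorem}

\vskip 5pt
\noindent{\bf Base polytopes.}
Write $P(M)$ for the convex hull of the indicator vectors of the bases of $M$. Bollen, Draisma and Pendavingh [\ref{bdp}], extending an idea of Lindstr\"om, attached a valuation to each algebraic representation of $M$ in positive characteristic. It subdivides $P(M)$ into base polytopes of representable matroids, so $M$ is representable when the subdivision is trivial. We deduce Theorem~\ref{linearflat} by showing that every matroid subdivision, for any simple matroid of large rank, is trivial on some large flat.

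\begin{theorem}\label{polytope}
For each $k \ge 1$ there is an integer $r_0$ with the following property. If $M$ is a simple matroid of rank at least $r_0$, and $N_1,\dotsc,N_h$ are matroids on $E(M)$ with $P(M) = P(N_1) \cup \dotsb \cup P(N_h)$, then $M|F = N_i|F$ for some $i$ and some rank-$k$ flat $F$ of $M$.
\end{theorem}

Our proof of Theorem~\ref{main} therefore applies to every matroid whose base polytope is a union of base polytopes of representable matroids. This includes the duals of algebraic matroids, which need not be algebraic [\ref{grund}].

\vskip 5pt
\noindent{\bf General matroids.}
We do not prove Conjecture~\ref{conj} for all matroids. By our results, it would follow from the existence of large representable flats in all simple matroids of large rank. We prove a weaker statement of this kind. A matroid is \emph{almost entropic} if its rank function is a limit of entropy functions of finitely supported random vectors. Algebraic matroids are almost entropic, and the V\'amos matroid is not; see [\ref{bbfp}].

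\begin{theorem}\label{entropic}
Let $k \ge 1$, and let $N_0$ be a matroid that is not almost entropic. Every simple matroid $M$ of sufficiently large rank has a rank-$k$ flat $F$ for which $M|F$ has no $N_0$-minor.
\end{theorem}

\vskip 5pt
Matroids are finite, and our notation follows Oxley [\ref{oxley}]. If $y \notin \cl_M(X)$, then we write
\[[y]^M_X = \cl_M(X \cup \{y\}) - \cl_M(X)\]
for the parallel class of $y$ in $M/X$. A \emph{weak image} of $M$ is a matroid $N$ on $E(M)$ with $r_N \le r_M$. A nonempty matroid $N$ is \emph{$\ell$-spread} if $|X| \le r_N(X)|E(N)|/\ell$ for all $X \subseteq E(N)$. For $x \in \bR^E$ and $X \subseteq E$, we write $x(X) = \sum_{e \in X}x_e$.

\section{Rich Matroids}

Let $R \ge 1$ be an integer. Call a simple matroid $M$ \emph{$R$-rich} if, for every rank-$R$ flat $W$, every parallel class of $M/W$ has at least two elements. Our first lemma reduces all our theorems to rich matroids. The induction is the one that Bonnice and Edelstein [\ref{be}] used to find claws in real configurations.

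\begin{lemma}\label{reduce}
For each $t \ge 1$ and each function $\varphi\colon \bZ_{>0} \to \bZ_{>0}$ there is an integer $r_0 \ge 1$ such that every simple matroid $M$ of rank at least $r_0$ has either a $t$-claw or, for some $R \ge 1$, a flat $F$ of rank at least $\varphi(R)$ for which $M|F$ is $R$-rich.
\end{lemma}
\begin{proof}
For $t = 1$ take $r_0 = 1$. Suppose that the value $R$ works for $t$, and let $r(M) \ge \max(\varphi(R),R+1)$. If $M$ is $R$-rich then the second outcome holds. Otherwise there is a rank-$R$ flat $W$ and an element $y \notin W$ such that $W \cup \{y\}$ is a flat. If $M|W$ satisfies the second outcome, then so does $M$. If not, then $M|W$ has a $t$-claw $S$. Since $y$ is a coloop of $M|(W \cup \{y\})$, the set $S \cup \{y\}$ is a $(t+1)$-claw of $M$.
\end{proof}

The next lemma is a version of the doubling argument of [\ref{nn}]. A similar argument appears in work of Saxena and Seshadhri [\ref{ss}].

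\begin{lemma}\label{double}
Let $M$ be $R$-rich. If $G \subseteq F$ are flats of $M$ with $r(F) \ge r(G) + jR$ for an integer $j \ge 1$, then $|F| \ge 2^j|G|$. In particular, if $\ell \ge 1$ is an integer and $r(M) \ge \ell(R+1)$, then $M$ is $\ell$-spread.
\end{lemma}
\begin{proof}
For the first statement we may assume that $j = 1$. Choose a rank-$R$ flat $W \subseteq F$ that is skew to $G$. The elements of $G$ lie in distinct parallel classes of $M/W$. These classes are contained in $F$ and each has at least two elements, so $|F| \ge 2|G|$.

For the second statement, let $n = |E(M)|$. The required inequality is trivial if $X$ is empty or $r(X) \ge \ell$. Otherwise $|X| \le 2^{-\ell}n \le r(X)n/\ell$.
\end{proof}

\section{Weak Images}

In this section we prove Theorems~\ref{linearflat} and~\ref{polytope}. We will repeatedly use the following observation. If $N$ is a weak image of $M$ and $I$ is independent in $N$, then $I$ is independent in $M$ and $\cl_M(I) \subseteq \cl_N(I)$. Indeed, each $z \in \cl_M(I)$ satisfies $r_N(I \cup \{z\}) \le r_M(I \cup \{z\}) = |I|$.

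In a spread matroid, a flat of small rank contains at most a small constant proportion of the elements. The main lemma improves this constant, for a weak image of a rich matroid $M$, to any negative power of the size of a typical flat of $M$. This matters because we have no bound on that size.

\begin{lemma}\label{smallflats}
For all integers $R,k,s \ge 1$ there is an integer $\ell$ with the following property. Let $M$ be an $R$-rich matroid with $n$ elements, and let $N$ be an $\ell$-spread weak image of $M$. Then there is an integer $b \ge 256$ such that at least $n^k/(4b^k)$ rank-$k$ flats $F$ of $M$ satisfy
\[|F| \le b \quad\text{and}\quad |\cl_N(F)| \le n/b^s.\]
\end{lemma}
\begin{proof}
Let $\delta = 1/(72k(s+1))$ and $b_1 = \max(256R^2,k)$. Choose an integer $K \ge b_1$ with $R/(K+1) \le \delta$ and $2^{-\floor{K/k}} \le \delta$. Let $L = k + (2s+2)K$ and $\ell = 16RL^2/\delta$. Write $E = E(M)$. The matroid $N$ is loopless, and
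\begin{equation}\label{spread}
|\cl_N(X)| \le Ln/\ell \quad\text{whenever } |X| \le L.
\end{equation}

All random elements below are chosen from $E$ uniformly and independently. Let $b_0$ be an integer median of the size of the $M$-closure of $k$ random elements. Thus this size is at least $b_0$ with probability at least $\frac12$, and is at most $b_0$ with probability at least $\frac12$. Let $b = \max(b_0,b_1)$.

\begin{claim}\label{grow}
Let $X \subseteq E$ satisfy $|X| + K + 1 \le L$. Let $y,x_1,\dotsc,x_K$ be random, and let $S = \{x_1,\dotsc,x_K\}$. With probability at least $1 - 9\delta$, we have $y \notin \cl_N(X \cup S)$ and $|[y]^N_{X \cup S}| \ge \sqrt{b}\,|[y]^N_X|$.
\end{claim}
\begin{subproof}
Let $Z = \cl_N(X \cup S)$. Let $\cE$ be the event that $r_N(S) = K$ and $y \notin Z$. By~\eqref{spread}, it fails with probability at most $(K+1)L/\ell \le \delta$. When $\cE$ holds, the set $T = S \cup \{y\}$ is independent in both $N$ and $M$, and we define
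\[F = \cl_M(T), \qquad Q = [y]^M_S, \qquad C = [y]^N_X, \qquad C' = [y]^N_{X \cup S}.\]
We show, for each of the following statements, that the probability that $\cE$ holds and the statement fails is at most $\delta$.
\begin{enumerate}[(a)]
\item $|F| \ge b$.
\item $|Q| \ge |F|/(2R)$.
\item $|Q - Z| \ge |Q|/2$.
\item $|C \cap F| \le 1 + K|C||F|/(\delta n)$.
\end{enumerate}

For (a), note that $\cE$ gives $|F| \ge K \ge b_1$. The sequence $x_1,\dotsc,x_K$ contains $\floor{K/k}$ disjoint blocks of length $k$. Independently, each block spans at least $b_0$ elements of $M$ with probability at least $\frac12$. The bound follows from the choice of $K$.

For (b), consider any $(K+1)$-element independent set $T$ of $M$, with closure $F$, and the $K+1$ hyperplanes of $M|F$ spanned by subsets of $T$. Fewer than $R$ of these have more than $(1 - \frac{1}{2R})|F|$ elements. Otherwise $R$ of them would meet in a flat of rank $r_M(F) - R$ with more than $|F|/2$ elements, contrary to Lemma~\ref{double}. By the symmetry of $y,x_1,\dotsc,x_K$, the probability in question is at most $R/(K+1) \le \delta$.

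For (c), fix $S$. Each offending $y$ lies in a parallel class of $M/S$ that has more than half of its elements in $Z$. There are thus at most $2|Z| \le \delta n$ such $y$.

For (d), let $Q_j = [x_j]^M_{T - \{x_j\}}$ for $1 \le j \le K$. The flats $\cl_M(T - \{x_j\})$ have intersection $\{y\}$, so the sets $Q_j$ have union $F - \{y\}$. Hence
\[\frac{|C \cap F| - 1}{|F|} \le \sum_{j=1}^K \frac{|C \cap Q_j|}{|Q_j|}.\]
Fix $y \notin \cl_N(X)$, which determines $C$. If all $x_h$ with $h \ne j$ are also fixed, then the possible sets $Q_j$ are disjoint, and each arises from at most $|Q_j|$ choices of $x_j$. So the sum of $|C \cap Q_j|/|Q_j|$ over all $x_j$ for which $\cE$ holds is at most $|C|$. It follows that, given $y$, the left side of the display has expectation at most $K|C|/n$, where we count it as zero when $\cE$ fails. Markov's inequality gives the bound for (d).

Let $Q' = Q - Z$. If $\cE$ and (a)--(d) hold, then $|F| \le 4R|Q'|$, and so
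\begin{equation}\label{thin}
|C \cap Q'| \le \theta(C)|Q'|, \quad\text{where } \theta(C) = 4R\left(\frac{1}{b} + \frac{K|C|}{\delta n}\right).
\end{equation}
Thus the probability that $\cE$ holds and~\eqref{thin} fails is at most $4\delta$.

Now fix $S$ with $r_N(S) = K$. As $y$ ranges over $E - Z$, the sets $C$, the sets $Q'$ and the sets $C'$ form three partitions of $E - Z$. The first refines the third. So does the second, because $Q \subseteq \cl_M(T) \subseteq \cl_N(T)$. Summing~\eqref{thin} over those sets $Q' \subseteq C'$ for which it holds, we see that at most $\theta(C)|C'|$ elements $y$ of a given class $C$ satisfy~\eqref{thin}. So if $|C| > 2\theta(C)|C'|$, then more than half of the elements of $C$ violate~\eqref{thin}.

Therefore the probability that $\cE$ holds and $|C| > 2\theta(C)|C'|$ is at most $8\delta$. With probability at least $1 - 9\delta$, the event $\cE$ holds and
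\[|C| \le \frac{8R|C'|}{b} + \frac{8RK}{\delta}\cdot\frac{|C'|}{n}\cdot|C| \le \frac{8R|C'|}{b} + \frac{|C|}{2},\]
where the last step uses~\eqref{spread}. This gives $|C'| \ge b|C|/(16R) \ge \sqrt{b}\,|C|$.
\end{subproof}

Choose random elements $y_1,\dotsc,y_k$, and sets $S_1,\dotsc,S_{2s+2}$ that each consist of $K$ further random elements. Let $X_i = \{y_h : h \ne i\}$. For each $i \le k$ and $j \le 2s+2$, apply~\ref{grow} with $y = y_i$ and $S = S_j$, conditioning on the set $X = X_i \cup S_1 \cup \dotsb \cup S_{j-1}$. All these applications succeed with probability at least $1 - 9k(2s+2)\delta = \frac34$.

When they do, $Y = \{y_1,\dotsc,y_k\}$ is a $k$-element independent set of $N$, and $|[y_i]^N_{X_i}| \le n/b^{s+1}$ for each $i$. Since $N$ is loopless, these $k$ classes cover $\cl_N(Y)$. So the rank-$k$ flat $F = \cl_M(Y)$ satisfies
\[|\cl_N(F)| = |\cl_N(Y)| \le kn/b^{s+1} \le n/b^s.\]
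With probability at least $\frac14$, this happens and also $|F| \le b_0 \le b$. Each such flat arises from at most $b^k$ sequences $(y_1,\dotsc,y_k)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{agree}
For all integers $R,k \ge 1$ there is an integer $\ell = \ell(R,k)$ such that, if $M$ is $R$-rich and $N$ is an $\ell$-spread weak image of $M$, then $M|F = N|F$ for some rank-$k$ flat $F$ of $M$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{smallflats} with $s = k+1$, and let $F$ be one of the flats that it gives. If $M|F \ne N|F$, then some basis of $M|F$ is dependent in $N$. We can order this basis as $(z_1,\dotsc,z_k)$ so that $z_k \in \cl_N(\{z_1,\dotsc,z_{k-1}\})$. This closure is contained in $\cl_N(F)$, so it has at most $n/b^{k+1}$ elements.

There are at most $n^{k-1}\cdot n/b^{k+1}$ sequences with these two properties, and the sequence determines $F$. Since $n^k/b^{k+1} < n^k/(4b^k)$, one of the flats satisfies $M|F = N|F$.
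\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope}]
Every basis of each $N_i$ is a basis of $M$, so each $N_i$ is a weak image of $M$. Conversely, every basis of $M$ is a basis of some $N_i$. Apply Lemma~\ref{reduce} with $t = k$ and $\varphi(R) = (R+1)\ell(R,k)$. If $M$ has a $k$-claw $F$, then $F$ is independent in some $N_i$, and we are done.

Otherwise, by Lemma~\ref{double}, there is a flat $E'$ such that $M|E'$ is $R$-rich and $\ell$-spread, where $\ell = \ell(R,k)$. Let $w \in \bR^{E(M)}$ equal $\ell/|E'|$ on $E'$ and $0$ elsewhere. Then $w(X) \le r_M(X)$ for all $X$. By Edmonds' theorem [\ref{edmonds}], the vector $w$ is a convex combination of indicator vectors of independent sets of $M$. Extending these sets to bases gives a point $x \in P(M)$ with $x \ge w$.

Choose $i$ with $x \in P(N_i)$. For all $X \subseteq E'$ we have
\[\ell|X|/|E'| \le x(X) \le r_{N_i}(X).\]
So $N_i|E'$ is an $\ell$-spread weak image of $M|E'$, and Lemma~\ref{agree} gives the required flat.
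\end{proof}

The choice of $N_i$ above plays the role that matrix scaling plays in the Sylvester--Gallai theorems of [\ref{bdwy}].

\begin{proof}[Proof of Theorem~\ref{linearflat}]
We may assume that $\bF$ is algebraically closed. By the Nullstellensatz, every matroid representable over an extension of $\bF$ is then representable over $\bF$. In characteristic zero, $M$ itself is representable over an extension of $\bF$ by a theorem of Ingleton [\ref{ingleton}].

In positive characteristic, write $E = E(M)$. The Lindstr\"om valuation of [\ref{bdp}] (see also [\ref{cartwright}]) is an integer-valued function $\nu$ on the bases of $M$ with the following properties.
\begin{enumerate}[(i)]
\item For each $\alpha \in \bZ^E$, the bases $B$ of $M$ that maximize $\alpha(B) - \nu(B)$ are the bases of an $\bF$-representable matroid $M_\alpha$.
\item For each $\alpha \in \bR^E$, a basis $B$ maximizes $\alpha(B) - \nu(B)$ if and only if $\alpha_e - \alpha_f \ge \nu(B) - \nu(B')$ for every basis $B' = (B - \{e\}) \cup \{f\}$ with $e \in B$ and $f \notin B$.
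\end{enumerate}
Property (ii) is the local optimality criterion that holds for all matroid valuations; see [\ref{bdp}, Section 3.2].

Let $x \in P(M)$. Write $x$ as a convex combination of indicator vectors of bases, with coefficients $\lambda_B$ that minimize $\sum_B \lambda_B\nu(B)$. By linear programming duality, there exists $\alpha \in \bR^E$ such that every $B$ with $\lambda_B > 0$ maximizes $\alpha(B) - \nu(B)$. The inequalities in (ii) have integer right sides, so they remain true when every coordinate of $\alpha$ is rounded down. We may thus take $\alpha \in \bZ^E$, and then $x \in P(M_\alpha)$. Hence $P(M)$ is the union of the finitely many polytopes $P(M_\alpha)$, and Theorem~\ref{polytope} applies.
\end{proof}

\section{Curves}

This section contains an algebraic lemma that we need for representable matroids. Call a polynomial vector $\gamma \in \bF[\rho]^d$ a \emph{spanning curve} if its coefficient vectors span $\bF^d$. Equivalently, its $d$ coordinates are linearly independent polynomials, over $\bF$ or over any extension field. The point of the lemma is that it applies when $d$ is much larger than the number $m$ of indeterminates.

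\begin{lemma}\label{curves}
Let $a,d,m \ge 1$ be integers, and let $G$ be an oriented simple graph on $\{1,\dotsc,m\}$ with more than
\[d + 2dm/a + 2(2a+1)^2m\]
edges. For each edge $(i,j)$, let $\gamma_{ij} \in \bF[\rho]^d$ be a spanning curve. If $c_1,\dotsc,c_m$ are indeterminates, then the vectors $\gamma_{ij}(c_i/c_j)$ span $\bF(c_1,\dotsc,c_m)^d$.
\end{lemma}
\begin{proof}
Suppose not. Call $\gamma_{ij}(c_i/c_j)$ the \emph{vector of} the edge $(i,j)$. Let $L = 2a+1$, and write $\bL_{ij} = \bF(c_h : h \ne i,j)$. Greedily choose a matching with $L^2$ edges, and let $G'$ be obtained from $G$ by deleting its vertices. Then $G'$ has more than $d + 2dm/a$ edges.

\begin{claim}\label{codim}
The vectors of the edges of $G'$ span a subspace $V$ of codimension at least $L^2$.
\end{claim}
\begin{subproof}
Add the edges of the matching to $G'$ one at a time. When $(i,j)$ is added, the vectors of the edges already present have entries in $\bL_{ij}$ and span a proper subspace. So a nonzero linear form with coefficients in $\bL_{ij}$ vanishes on them. This form does not vanish on $\gamma_{ij}(c_i/c_j)$, since $\gamma_{ij}$ is spanning and $c_i/c_j$ is transcendental over $\bL_{ij}$. Thus each of the $L^2$ additions increases the dimension.
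\end{subproof}

Let $G_0$ be a set of edges of $G'$ whose vectors form a basis of $V$. Then $|G_0| \le d$, so at most $2d/a$ vertices meet more than $a$ edges of $G_0$. These vertices meet at most $2dm/a$ edges of $G'$. Hence $G'$ has an edge $(i,j) \notin G_0$ such that each of $i$ and $j$ meets at most $a$ edges of $G_0$. Let $\bL = \bL_{ij}$.

By~\ref{codim}, there is an $L^2 \times d$ matrix $\pi$ of rank $L^2$ over $\bL$ that annihilates the vectors of all edges of $G_0$ avoiding $i$ and $j$. The coordinates of $v = \pi\gamma_{ij}$ are linearly independent polynomials in $\bL[\rho]$. After row operations on $\pi$, we may assume that they are monic with distinct degrees $n_1,\dotsc,n_{L^2}$.

Since $\gamma_{ij}(c_i/c_j) \in V$, the vector $v(c_i/c_j)$ lies in the span of at most $a$ vectors with entries in $\bL(c_i)$ and at most $a$ vectors with entries in $\bL(c_j)$. Let $\tau$ be a new indeterminate. For all $\alpha,\beta \in \{0,\dotsc,L-1\}$, apply to this linear relation the field embedding that fixes $\bL$ and sends
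\[c_i \mapsto \tau^{\alpha}c_i, \qquad c_j \mapsto \tau^{-L\beta}c_j.\]
The images of the first group of vectors depend only on $\alpha$, and those of the second depend only on $\beta$. So the $L^2$ vectors $v(\tau^ec_i/c_j)$ with $0 \le e < L^2$ lie in a space of dimension at most $2aL < L^2$ over $\bL(c_i,c_j,\tau)$. Their determinant is therefore zero.

However, this determinant is a polynomial in $c_i/c_j$ over $\bL(\tau)$. Its coefficient in degree $n_1 + \dotsb + n_{L^2}$ is the Vandermonde determinant $\det(\tau^{en_h})_{e,h}$, which is nonzero. This is a contradiction.
\end{proof}

\section{Girth Five}

We now treat representable matroids. As in the solution of the joints problem [\ref{guthkatz},\ref{kss},\ref{quilodran}], we take a vanishing polynomial of least degree and show that its gradient is orthogonal to a spanning set of directions. Those directions come from Lemma~\ref{curves}.

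\begin{theorem}\label{rep}
For each $R \ge 1$ there is an integer $\varphi(R) \ge 1$ such that no $R$-rich matroid of girth at least five and rank at least $\varphi(R)$ is representable over a field.
\end{theorem}
\begin{proof}
Let $a = 8R^2(2R+1)$. For an integer $s \ge 2$, let $m = sR$ and $d = (2R+1)m$, so $2dm/a = s^2/4$. As $m$ and $d$ are linear in $s$, we can fix $s$ so that
\begin{equation}\label{edges}
\binom{s}{2} > d + 2dm/a + 2(2a+1)^2m.
\end{equation}

Suppose that $M$ is an $R$-rich matroid of girth at least five that is represented over a field $\bF$. We may assume that $\bF$ is algebraically closed. Let $E = E(M)$ and $n = |E|$. By Lemma~\ref{double}, if $r(M)$ is large enough in terms of $R$, then $\sqrt{n} > 4Rd^{2R}$ and
\begin{equation}\label{lowrank}
|X| \le n/(4R^2) \quad\text{whenever } r_M(X) < d.
\end{equation}
We derive a contradiction from these bounds. Compose the representation with a linear map to $\bF^d$ under which every independent set of at most $d$ elements stays independent; such a map exists because $\bF$ is infinite. Identify each element of $M$ with its image in $\bF^d$, and write $\langle X \rangle$ for the linear span of $X$.

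\begin{claim}\label{poly}
There is a polynomial $f$ on $\bF^d$, of degree $\Delta \le dn^{1/(2R)}$, that vanishes on $\langle B \rangle$ for every $m$-element independent set $B$ of $M$, and whose gradient does not vanish identically on $\langle B \rangle$ for some such $B$.
\end{claim}
\begin{subproof}
Let $\Delta_0 = \floor{dn^{1/(2R)}}$. There are at most $n^m$ sets $B$, and each imposes at most $\binom{\Delta_0+m}{m}$ linear conditions on a polynomial of degree at most $\Delta_0$. Since
\[\binom{\Delta_0+d}{d}\Big/\binom{\Delta_0+m}{m} \ge \left(1 + \frac{\Delta_0}{d}\right)^{d-m} > n^m,\]
some nonzero polynomial of degree at most $\Delta_0$ vanishes on all the spaces $\langle B \rangle$. Choose one, $f$, of least degree. It is not constant. If $\bF$ has characteristic $p > 0$, then $f$ is not a $p$-th power, by minimality. As $\bF$ is perfect, some partial derivative of $f$ is therefore a nonzero polynomial. By minimality again, this derivative fails to vanish on some $\langle B \rangle$.
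\end{subproof}

Fix such a set $B = \{x_1,\dotsc,x_m\}$, so that
\[g(c_1,\dotsc,c_m) = (\nabla f)(c_1x_1 + \dotsb + c_mx_m)\]
is a nonzero polynomial vector. Partition $\{1,\dotsc,m\}$ into $s$ blocks of size $R$, and consider two distinct blocks $I$ and $J$.

Let $y \in E - \cl_M(B)$. Since $M$ is $R$-rich, some $z \ne y$ is parallel to $y$ in $M/\{x_i : i \in I\}$. Then $z \notin \cl_M(B)$, and some $z' \ne z$ is parallel to $z$ in $M/\{x_j : j \in J\}$. Hence there are nonzero vectors
\[u(y) = \sum_{i \in I}o_i(y)x_i \quad\text{and}\quad u'(y) = \sum_{j \in J}o_j(y)x_j\]
such that $y + u(y)$ is a nonzero multiple of $z$, and $y + u(y) + u'(y)$ is a nonzero multiple of $z'$. Fix these choices for each $y$. For $i \in I$, $j \in J$ and $\Lambda \subseteq \bF$, let
\[Y_{ij}(\Lambda) = \{y \in E - \cl_M(B) : o_j(y) \ne 0 \text{ and } o_i(y)/o_j(y) \notin \Lambda\}.\]

\begin{claim}\label{ratios}
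There exist $i \in I$ and $j \in J$ such that $Y_{ij}(\Lambda)$ spans $\bF^d$ for every $\Lambda \subseteq \bF$ with $|\Lambda| \le d\Delta$.
\end{claim}
\begin{subproof}
If not, then for each $i \in I$ and $j \in J$ there is a set $\Lambda_{ij}$ of size at most $d\Delta$ for which $r_M(Y_{ij}(\Lambda_{ij})) < d$. By~\eqref{lowrank}, at least $n/2$ elements $y$ lie outside $\cl_M(B)$ and outside all $R^2$ of the sets $Y_{ij}(\Lambda_{ij})$. For each such $y$, choose $j \in J$ with $o_j(y) \ne 0$, and let $v(y) = u(y)/o_j(y)$. The coefficient of $x_i$ in $v(y)$ lies in $\Lambda_{ij}$ for each $i \in I$. So $v(y)$ takes at most $R(d\Delta)^R$ values.

The vector $v(y)$ is a combination of $y$ and one other element of $M$, with both coefficients nonzero. Two different pairs of elements cannot express the same vector in this way, since any set of at most four elements of $M$ is linearly independent in $\bF^d$. So each value is taken at most twice, and
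\[n/2 \le 2R(d\Delta)^R \le 2Rd^{2R}\sqrt{n}.\]
This contradicts $\sqrt{n} > 4Rd^{2R}$.
\end{subproof}

\begin{claim}\label{orth}
For $i$ and $j$ as in~\ref{ratios}, there is a spanning curve $\gamma_{ij} \in \bF[\rho]^d$ with $g(c_1,\dotsc,c_m)\cdot\gamma_{ij}(c_i/c_j) = 0$.
\end{claim}
\begin{subproof}
Substitute $c_i = \rho c_j$ in $g$, and expand the result in the monomials of the variables $c_h$ with $h \ne i$. The coefficients are vectors in $\bF[\rho]^d$ of degree at most $\Delta$. Let $A(\rho)$ be the matrix with these vectors as its rows.

Suppose that $o_j(y) \ne 0$, and let $\rho_y = o_i(y)/o_j(y)$. The subspace $U$ of $\langle B \rangle$ defined by $c_i = \rho_yc_j$ is spanned by $B - \{x_i,x_j\}$ and the vector $u(y) + u'(y)$. Since $y \notin \langle B \rangle$, the space $U + \langle y \rangle$ has dimension $m$. It is spanned by $(B - \{x_i,x_j\}) \cup \{y,z'\}$, which is therefore an $m$-element independent set of $M$. Thus $f$ vanishes on $U + \langle y \rangle$, and so $\nabla f \cdot y$ vanishes on $U$. As $\bF$ is infinite, this says that
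\begin{equation}\label{kernel}
A(\rho_y)\,y = 0.
\end{equation}

Let $e$ be the rank of $A$ over $\bF(\rho)$. Let $q(\rho)$ be a nonzero $e \times e$ minor of $A$, with $q = 1$ if $e = 0$, and let $\Lambda$ be its set of roots. Then $|\Lambda| \le d\Delta$. For each of the $d-e$ columns outside this minor, Cramer's rule gives a polynomial vector in $\ker A$ whose entry is $q$ in that column and $0$ in the other columns outside the minor. Call these vectors $w_1,\dotsc,w_{d-e}$. For each $\rho_0 \in \bF - \Lambda$, their values at $\rho_0$ form a basis of $\ker A(\rho_0)$.

By~\eqref{kernel}, every $y \in Y_{ij}(\Lambda)$ lies in the span of the coefficient vectors of $w_1,\dotsc,w_{d-e}$. By~\ref{ratios}, these coefficient vectors span $\bF^d$. So if $D$ exceeds the degrees of all the $w_h$, then $\gamma_{ij} = \sum_h \rho^{hD}w_h$ is a spanning curve. It satisfies $A(\rho)\gamma_{ij}(\rho) = 0$, and setting $\rho = c_i/c_j$ gives the claim.
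\end{subproof}

Applying~\ref{orth} once for each unordered pair of blocks gives an oriented simple graph on $\{1,\dotsc,m\}$ with $\binom{s}{2}$ edges, and a spanning curve $\gamma_{ij}$ for each edge. By~\eqref{edges} and Lemma~\ref{curves}, the vectors $\gamma_{ij}(c_i/c_j)$ span $\bF(c_1,\dotsc,c_m)^d$. They are all orthogonal to the nonzero vector $g$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{reduce} with the function $\varphi$ of Theorem~\ref{rep}. This gives an integer $k$, depending only on $t$, such that every representable matroid of girth at least five and rank at least $k$ has a $t$-claw. By Theorem~\ref{linearflat}, an algebraic matroid $M$ of girth at least five and sufficiently large rank has a rank-$k$ flat $F$ for which $M|F$ is representable. Then $M|F$ has a $t$-claw, which is also a $t$-claw of $M$.
\end{proof}

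\section{Entropy}

We finish with Theorem~\ref{entropic}, which follows from the case $N = M$ of Lemma~\ref{smallflats}. Write $H$ for Shannon entropy.

\begin{proof}[Proof of Theorem~\ref{entropic}]
Let $m = |E(N_0)|$. The closure of the set of entropy functions on subsets of $E(N_0)$ is a convex cone [\ref{zy}]. It therefore contains every positive multiple of every conditional entropy function $X \mapsto H(\xi_X \mid \eta)$. Choose $\varepsilon > 0$ so that no member of this cone is within $\varepsilon$ of $r_{N_0}$ on every set, and choose an integer $s > (k+m+1)/\varepsilon$.

A $k$-claw has no $N_0$-minor, since free matroids are almost entropic. So by Lemmas~\ref{reduce} and~\ref{double}, we may pass to a flat and assume that $M$ is $R$-rich and $\ell$-spread for some $R$, where $\ell$ is given by Lemma~\ref{smallflats} for $R$, $k$ and $s$. Let $n = |E(M)|$. That lemma gives an integer $b \ge 256$ with $b^s \le n$, and a family $\cF$ of at least $n^k/(4b^k)$ rank-$k$ flats, each of size at most $b$.

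Suppose that each $F \in \cF$ gives an $N_0$-minor. For each $F$, fix an ordered independent set $\eta$ of $k - r(N_0)$ elements of $F$, and elements $\xi_e \in F$ for $e \in E(N_0)$, such that $e \mapsto \xi_e$ is an isomorphism from $N_0$ to a restriction of $(M|F)/\eta$. Choose $F \in \cF$ uniformly at random, so that $\eta$ and the $\xi_e$ become random variables.

Let $X \subseteq E(N_0)$, let $I$ be a basis of $X$, and extend $I$ to a basis $B$ of $N_0$. The variables $\eta$ and $\xi_B$ determine $F$, so
\[H(\eta,\xi_B) \ge \log|\cF| \ge k\log n - (k+1)\log b.\]
The $k - |I|$ elements in $\eta$ and $\xi_{B-I}$ each have entropy at most $\log n$. Hence
\[H(\xi_X \mid \eta) \ge H(\xi_I \mid \eta) \ge |I|\log n - (k+1)\log b.\]
On the other hand, each $\xi_e$ with $e \in X$ lies in the flat spanned by $\eta$ and $\xi_I$, which has at most $b$ elements. So
\[H(\xi_X \mid \eta) \le |I|\log n + m\log b.\]
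Since $\log b \le (\log n)/s$, the function $X \mapsto H(\xi_X \mid \eta)/\log n$ is within $\varepsilon$ of $r_{N_0}$ on every set. This contradicts the choice of $\varepsilon$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bbfp}
M. Bamiloshin, A. Ben-Efraim, O. Farr\`as, C. Padr\'o,
Common information, matroid representation, and secret sharing for matroid ports. arXiv:2002.08108

\item\label{bdwy}
B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff,
Fractional Sylvester--Gallai theorems,
\emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19213--19219.

\item\label{bdp}
G. P. Bollen, J. Draisma, R. Pendavingh,
Algebraic matroids and Frobenius flocks,
\emph{Adv. Math.} 323 (2018), 688--719. arXiv:1701.06384

\item\label{be}
W. Bonnice, M. Edelstein,
Flats associated with finite sets in $P^d$,
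\emph{Nieuw Arch. Wisk.} 15 (1967), 11--14.

\item\label{cartwright}
D. Cartwright,
Construction of the Lindstr\"om valuation of an algebraic extension,
\emph{J. Combin. Theory Ser. A} 157 (2018), 389--401.

\item\label{edmonds}
J. Edmonds,
Matroids and the greedy algorithm,
\emph{Math. Programming} 1 (1971), 127--136.

\item\label{gemin}
W. Ge,
Unavoidable flats and minimal infinite hereditary families of matroids. arXiv:2612.42281

\item\label{geuni}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor. arXiv:2610.41096

\item\label{geelen}
J. Geelen,
Is this Ramsey's Theorem for matroids?, online talk, 28 September 2021.

\item\label{gksg}
J. Geelen, M. E. Kroeker,
A Sylvester--Gallai-type theorem for complex-representable matroids. arXiv:2212.03307

\item\label{gk}
J. Geelen, M. E. Kroeker,
Unavoidable flats in matroids representable over prime fields,
\emph{Combinatorica} 44 (2024), 1169--1176.

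\item\label{gkn}
J. Geelen, M. E. Kroeker, P. Nelson,
Unavoidable flats in $\GF(q)$-representable matroids. arXiv:2610.22135

\item\label{grund}
L. Grund,
Algebraic matroids with non-algebraic duals exist in any positive characteristic. arXiv:2611.26429

\item\label{guthkatz}
L. Guth, N. H. Katz,
Algebraic methods in discrete analogs of the Kakeya problem,
\emph{Adv. Math.} 225 (2010), 2828--2839.

\item\label{ingleton}
A. W. Ingleton,
Representation of matroids,
in \emph{Combinatorial Mathematics and its Applications}, Academic Press (1971), 149--167.

\item\label{kss}
H. Kaplan, M. Sharir, E. Shustin,
On lines and joints,
\emph{Discrete Comput. Geom.} 44 (2010), 838--843.

\item\label{nn}
P. Nelson, S. Norin,
The smallest matroids with no large independent flat,
\emph{Electron. J. Combin.} 28 (2021), P1.31.

\item\label{oxley}
J. G. Oxley,
\emph{Matroid Theory}, second edition, Oxford University Press (2011).

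\item\label{quilodran}
R. Quilodr\'an,
The joints problem in $\bR^n$,
\emph{SIAM J. Discrete Math.} 23 (2010), 2211--2213.

\item\label{ss}
N. Saxena, C. Seshadhri,
From Sylvester--Gallai configurations to rank bounds: improved black-box identity test for depth-3 circuits. arXiv:1002.0145

\item\label{zy}
Z. Zhang, R. W. Yeung,
A non-Shannon-type conditional inequality of information quantities,
\emph{IEEE Trans. Inform. Theory} 43 (1997), 1982--1986.

\end{list}

\end{document}
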